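\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmarginratio={1:1},textwidth=430pt]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Positivity, uniqueness and log-concavity for mirror Markov numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the positivity and uniqueness conjectures of Bittmann, Jouteur, Kantarc{\i} O\u{g}uz, Molander and Y{\i}ld{\i}r{\i}m for the mirror deformation of Markov numbers. We further show that every mirror Markov number has all its zeros in the open left half-plane, and that its coefficients are strictly log-concave.
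\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Mirror Markov numbers}

Let $q$ be an indeterminate and let $k=q+q^{-1}$. The \emph{deformed squared Markov equation} is
\begin{equation}\label{eq_markov}
X^2+Y^2+Z^2+k(XY+YZ+ZX)=3(k+1)XYZ\,.
\end{equation}
For integer values of $k$, it is one of the generalized Markov equations of Gyoda--Matsushita \cite{GM}. At $q=1$ it reads $(X+Y+Z)^2=9XYZ$, and is solved by the squares of Markov triples. Starting from $(1,1,1)$, the Vieta involutions produce a tree of solutions of \eqref{eq_markov}. As reviewed in \S\ref{sec_tree}, their entries $X_r\in\Z[k]$ are indexed by the primitive vectors $r=(m,n)$ with $0\leq m\leq n$.

Bittmann, Jouteur, Kantarc{\i} O\u{g}uz, Molander and Y{\i}ld{\i}r{\i}m \cite{BJKMY} discovered that these entries factor as
\[ X_r=x_r(q)\,x_r(q^{-1})\,, \]
and that the factors are generated by a mutation rule of their own. The polynomial $x_r$ is called a \emph{mirror Markov number}, and $x_r(1)$ is the Markov number indexed by $r$. We consider $x_r$ up to multiplication by a power of $q$ and up to reversal of its sequence of coefficients. For example, the deformations of $5$, $13$ and $29$ are
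\[ 1+2q+2q^2\,,\qquad 2+4q+5q^2+2q^3\,,\qquad 3+8q+10q^2+6q^3+2q^4\,. \]

Using the continued fractions of Gyoda--Maruyama--Sato \cite{GMS}, it is shown in \cite{BJKMY} that the products $X_r$ have positive coefficients. The same statement for the factors $x_r$ is \cite[Conjecture 6.2]{BJKMY}. We prove it by locating their zeros.

\begin{thm}\label{thm_intro_1}
Let $r=(m,n)$ be primitive with $0\leq m\leq n$, and normalize $x_r$ to be a polynomial with non-zero constant term. Then $x_r$ has degree $m+n-1$, all its complex zeros have negative real part, and all its $m+n$ coefficients are positive.
\end{thm}

The uniqueness conjecture of Frobenius predicts that a Markov triple is determined by its largest entry; see \cite{Aigner}. Its analogue for the mirror deformation is \cite[Conjecture 6.3]{BJKMY}, and is settled by the following formula.

\begin{thm}\label{thm_intro_2}
Let $r=(m,n)$ be primitive with $1\leq m\leq n$. The product of the first and last coefficients of $x_r$ is
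\[ 2^{\,n-m}\,3^{\,m-1}\,. \]
In particular, a mirror Markov triple is determined by its entry of largest degree.
\end{thm}

Theorem \ref{thm_intro_2} concerns polynomials, and has no consequence for the conjecture of Frobenius itself. We also do not discuss \cite[Conjecture 6.1]{BJKMY}.

\subsection{Log-concavity}

A real Laurent polynomial $f=\sum_i f_iq^i\neq 0$ is \emph{strictly log-concave} if its support is an interval of integers and
\[ f_i>0\,,\qquad f_i^2>f_{i-1}f_{i+1} \]
for every $i$ in this interval. This property does not follow from having all zeros in the left half-plane, as $3+2q+3q^2$ shows. Most of the paper is devoted to the following strengthening of the positivity conjecture.

\begin{thm}\label{thm_intro_3}
Every mirror Markov number is strictly log-concave.
\end{thm}

Strict log-concavity is preserved by products, and $X_r$ is invariant under $q\mapsto q^{-1}$. The coefficients of $X_r$ therefore decrease strictly away from the center, and we obtain:

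\begin{cor}\label{cor_intro}
For every $r=(m,n)$, the Laurent polynomial $X_r$ is strictly log-concave. In particular,
\[ X_r=\sum_{j=0}^{m+n-1}\mu_j\,(q^{-j}+q^{-j+1}+\dots+q^{j}) \]
with all $\mu_j$ positive integers.
\end{cor}

Thus the two-variable homogenizations of the $X_r$, considered by Bergeron in \cite[\S 12]{Bergeron}, are Schur positive.

A different deformation of Markov numbers comes from the $q$-deformed modular group \cite{LM}. For that deformation, an analogue of uniqueness is due to Labb\'e--Lapointe--Steiner \cite{LLS}, and unimodality questions are governed by the theorem of Kantarc{\i} O\u{g}uz--Ravichandran on rank polynomials of fence posets \cite{KR}. Such rank polynomials have extreme coefficients equal to $1$, so these results do not apply to mirror Markov numbers.

Our proof of Theorem \ref{thm_intro_3} starts from a classical fact about P\'olya frequency sequences of order two \cite{Karlin}: log-concavity of $f$ amounts to the non-negativity of its $2\times2$ Toeplitz minors, which are the Schur coefficients of $f(\xi)f(\eta)$. Mirror Markov numbers satisfy recursions in which a product is corrected by smaller terms. Along a branch of the tree the relative size of these corrections does not tend to zero, so we do not estimate them one coefficient at a time. Instead, we bound them in the cone of Schur positive functions, in a way that is compatible with products. This reduces the theorem to elementary inequalities for fifteen explicit polynomials, listed in Table \ref{table}.

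\subsection{Outline of the paper}
In \S\ref{sec_tree}, we fix our conventions and derive linear recursions for mirror Markov numbers. Theorems \ref{thm_intro_1} and \ref{thm_intro_2} are proved in \S\ref{sec_positivity}. In \S\ref{sec_margins}, we introduce margins of log-concave polynomials, which we use in \S\ref{sec_logconcave} to prove Theorem \ref{thm_intro_3}.

\section{The mirror Markov tree}\label{sec_tree}

For a Laurent polynomial $f$, we write $\bar f(q)=f(q^{-1})$. We abbreviate $q^l(c_0+c_1q+\dots+c_dq^d)$ as $(c_0,\dots,c_d)_l$, and we set
\begin{align*}
u&=2k+3=(2,3,2)_{-1}\,, & w&=u^2-2=(4,12,15,12,4)_{-2}\,,\\
\sigma&=k(k+2)=(1,2,2,2,1)_{-2}\,, & \gamma&=k(1+q^{-1})=(1,1,1,1)_{-2}\,.
\end{align*}

\subsection{Deformed squared Markov numbers}

Let $V$ be the set of primitive vectors $(m,n)\in\Z^2$ with $0\leq m\leq n$, and let $|(m,n)|=m+n$. By the usual properties of the Farey tree, every $r\in V$ with $|r|\geq3$ can be written uniquely as
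\[ r=r'+r''\,,\qquad r',r''\in V\,,\qquad \det(r',r'')=\pm1\,,\qquad |r'|<|r''|\,. \]
We call $r'$ and $r''$ the \emph{parents} of $r$, and $r^-=r''-r'$ its \emph{predecessor}. The predecessor of $(1,2)$ is $(1,0)$. For every other $r$, the predecessor belongs to $V$, and the parents of $r''$ are $r'$ and $r^-$.

Set $X_{(1,0)}=X_{(0,1)}=1$ and $X_{(1,1)}=k+2$. For $|r|\geq 3$, define
\begin{equation}\label{eq_sum}
X_r=3(k+1)X_{r'}X_{r''}-k(X_{r'}+X_{r''})-X_{r^-}\,.
\end{equation}
By induction, $X_{r^-}$ and $X_r$ are the two roots $Z$ of \eqref{eq_markov} for $(X,Y)=(X_{r'},X_{r''})$. Hence
\begin{equation}\label{eq_product}
X_rX_{r^-}=(X_{r''}+qX_{r'})(X_{r''}+q^{-1}X_{r'})\,.
\end{equation}
Up to order, the triples in the tree are $(1,1,1)$, $(1,1,k+2)$, and the triples $(X_{r'},X_{r''},X_r)$.

We also use the polynomials
\[ u_r=3(k+1)X_r-k\,, \]
which are the traces of the generalized Cohn matrices of \cite{GMa}. We have $u_{(1,0)}=u_{(0,1)}=u$ and $u_{(1,1)}=3k^2+8k+6$, and \eqref{eq_sum} is equivalent to
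\begin{equation}\label{eq_trace}
u_r=u_{r'}u_{r''}-u_{r^-}-\sigma\,.
\end{equation}

\subsection{Mirror mutation and linear recursions}\label{sec_recursions}

Mirror mutation produces $x_r$ by dividing one of the two factors in \eqref{eq_product} by $x_{r^-}$ or by $\bar x_{r^-}$. We carry out this construction of \cite{BJKMY} with a normalization in which the recursions become linear.

Set $x_{(1,0)}=x_{(0,1)}=1$ and $x_{(1,1)}=1+q^{-1}$. For $|r|\geq3$, we define inductively Laurent polynomials $x_r$ and $p_r\in\{x_{r^-},\bar x_{r^-}\}$ such that
\begin{equation}\label{eq_pair}
x_r\bar x_r=X_r\,,\qquad p_r\bar x_r=X_{r''}+qX_{r'}\,.
\end{equation}
If $|r^-|=1$, that is, if $r=(1,2)$ or $r=(2,2n+1)$, we take $x_r=X_{r''}+q^{-1}X_{r'}$ and $p_r=1$. Then \eqref{eq_pair} follows from \eqref{eq_product}.

The remaining vectors are grouped as follows. A \emph{branch} is a pair $(t,s)$, where either $t\in V$ has $|t|\geq3$ and $s$ is one of its parents, or $t=(1,1)$ and $s=(0,1)$. The vectors on this branch are
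\[ r_j=2s+(2j+1)t\,,\qquad j\geq0\,. \]
The parents of $r_j$ are $s+jt$ and $s+(j+1)t$, and its predecessor is $t$. Every Farey neighbor of $t$ in $V$ is of the form $s+jt$ in a unique way. Therefore, every $r$ with $|r^-|\geq2$ lies on exactly one branch. To a branch we attach
\begin{equation}\label{eq_fh}
(f,h)=\begin{cases}
(1+q^{-1},\,1) & \text{if } t=(1,1)\,,\\
(x_t,\,p_t) & \text{if } |t|\geq 3 \text{ and } s=t'\,,\\
(\bar x_t,\,q\bar p_t) & \text{if } |t|\geq 3 \text{ and } s=t''\,.
\end{cases}
\end{equation}
In all three cases, $f\bar f=X_t$ and $h\bar f=X_{t-s}+qX_s$.

\begin{lemma}\label{lem_branch}
Define Laurent polynomials $z_j$ by
\begin{equation}\label{eq_branch}
z_{-1}=q^{-1}h\,,\qquad z_0=u_sf-h\,,\qquad z_{j+1}=u_tz_j-z_{j-1}-\gamma f\quad (j\geq0)\,.
\end{equation}
Then $x_{r_j}:=z_j$ and $p_{r_j}:=f$ satisfy \eqref{eq_pair} for every $j\geq0$.
\end{lemma}

\begin{proof}
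Write $Y_{-1}=X_{t-s}$ and $Y_j=X_{s+jt}$ for $j\geq0$. By \eqref{eq_sum}, we have for $j\geq0$
\begin{equation}\label{eq_Y}
Y_{j+1}=u_{s+jt}X_t-Y_{j-1}-kY_j=u_tY_j-Y_{j-1}-kX_t\,.
\end{equation}
We claim that $z_j\bar f=Y_{j+1}+q^{-1}Y_j$ for all $j\geq-1$. For $j=-1$, this is the formula for $h\bar f$. For $j=0$, the first equality in \eqref{eq_Y} gives
\[ z_0\bar f=u_sX_t-Y_{-1}-qY_0=Y_1+q^{-1}Y_0\,. \]
The inductive step follows from the second equality in \eqref{eq_Y}, since $\gamma f\bar f=(1+q^{-1})kX_t$. Applying $q\mapsto q^{-1}$ to the claim gives the second identity in \eqref{eq_pair}. Multiplying this identity by the claim and using \eqref{eq_product} gives the first.
\end{proof}

\begin{rmk}
No choice is involved in mirror mutation, apart from reversal and powers of $q$. Indeed, $X_{r'}$ and $X_{r''}$ have no common zero: at such a zero, the whole triple would vanish by \eqref{eq_markov}, and so would the initial triple by \eqref{eq_sum}. The greatest common divisor of the two factors in \eqref{eq_product} thus divides $q^2-1$. If $x_{r^-}$ divides both factors, it is therefore equal to $\bar x_{r^-}$ up to a unit.
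\end{rmk}

\subsection{Three special families}

The recursions with multiplier $u$ will require a separate treatment. Denote
\[ A_n=u_{(1,n)}\,,\qquad B_n=x_{(1,n)}\,,\qquad C_n=X_{(1,n+1)}+q^{-1}X_{(1,n)}\qquad (n\geq 0)\,, \]
and set $B_{-1}=1$. Then $C_n=x_{(2,2n+1)}$ for $n\geq1$, and $p_{(1,n)}=B_{n-2}$ for $n\geq2$. By \eqref{eq_trace}, \eqref{eq_branch} and \eqref{eq_sum} respectively, we have for $n\geq1$
\begin{equation}\label{eq_one_step}
A_{n+1}=uA_n-A_{n-1}-\sigma\,,\quad B_{n+2}=uB_n-B_{n-2}\,,\quad C_{n+1}=uC_n-C_{n-1}-\gamma\,.
\end{equation}
Iterating, we obtain for $n\geq3$
\begin{equation}\label{eq_two_step}
A_{n+2}=wA_n-A_{n-2}-\alpha\,,\quad B_{n+4}=wB_n-B_{n-4}\,,\quad C_{n+2}=wC_n-C_{n-2}-\beta\,,
\end{equation}
where
\[ \alpha=(u+2)\sigma=(2,9,16,18,16,9,2)_{-3}\,,\qquad \beta=(u+2)\gamma=(2,7,9,9,7,2)_{-3}\,. \]

\section{Positivity and uniqueness}\label{sec_positivity}

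In this section, we prove Theorems \ref{thm_intro_1} and \ref{thm_intro_2}. Both are deduced from properties of $X_r$ as a polynomial in $k$. They therefore hold for every real factorization $X_r=x\bar x$ with $x(1)>0$.

\subsection{Zeros and leading terms}

\begin{lemma}\label{lem_zeros}
If $k\in\mathbb{C}$ satisfies $\operatorname{Re}k\geq0$, then $|X_r(k)|\geq1$ for every $r\in V$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[ 3|k+1|\geq3\sqrt{1+|k|^2}\geq2|k|+\sqrt5\,. \]
We show by induction that all entries of each triple in the tree have modulus at least $1$, and that the most recent entry has the largest modulus. This holds for $(1,1,k+2)$. If it holds for $(X_{r^-},X_{r'},X_{r''})$, then \eqref{eq_sum} gives
\[ |X_r|\geq\big(3|k+1|-2|k|-1\big)\,|X_{r''}|\geq(\sqrt5-1)\,|X_{r''}|\geq |X_{r''}|\,. \]
Thus it holds for $(X_{r'},X_{r''},X_r)$.
\end{proof}

\begin{lemma}\label{lem_leading}
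For $r=(m,n)\in V$ with $m\geq1$, the leading term of $X_r$ is $2^{n-m}3^{m-1}k^{m+n-1}$.
\end{lemma}

\begin{proof}
We show that the leading term of $u_{(m,n)}$ is $2^{n-m}3^mk^{m+n}$ for all $(m,n)\in V$. This is true for $(0,1)$ and $(1,1)$. For $|r|\geq3$, the terms $u_{r^-}$ and $\sigma$ in \eqref{eq_trace} have degree less than $|r|$. So the leading term of $u_r$ is the product of those of $u_{r'}$ and $u_{r''}$, and the assertion follows by induction. The lemma follows from $3(k+1)X_r=u_r+k$.
\end{proof}

\subsection{Proofs of the two conjectures}

\begin{proof}[Proof of Theorem \ref{thm_intro_1}]
Normalize $x_r$ as in the statement. The identity $x_r\bar x_r=X_r$ shows that the degree of $x_r$ is the degree of $X_r$ in $k$. This is $m+n-1$, by Lemma \ref{lem_leading} if $m\geq1$ and trivially if $m=0$. If $q\neq0$ and $\operatorname{Re}q\geq0$, then $\operatorname{Re}(q+q^{-1})\geq0$, and so $x_r(q)\neq0$ by Lemma \ref{lem_zeros}.

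Hence $x_r$ is a real constant times a product of polynomials $q+a$ and $q^2+bq+c$ with $a,b,c>0$. Its coefficients are therefore non-zero and have the sign of $x_r(1)$. By \eqref{eq_pair}, we have $x_{r^-}(1)x_r(1)=x_{r'}(1)^2+x_{r''}(1)^2$, and so $x_r(1)>0$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_intro_2}]
The product of the extreme coefficients of $x_r$ is the top coefficient of $x_r\bar x_r=X_r$, which is given by Lemma \ref{lem_leading}. This integer determines $r$ by unique factorization. Every triple other than $(1,1,1)$ has a unique entry $x_r$ of largest degree, this degree is positive, and $r$ determines the triple.
\end{proof}

\section{Margins of log-concave polynomials}\label{sec_margins}

A margin of a strictly log-concave polynomial is a set of directions in which it can be perturbed by a definite amount. We define margins in \S\ref{sec_def_margin}, construct explicit ones in \S\ref{sec_explicit}, and show in \S\ref{sec_operations} that they pass through products and perturbations.

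\subsection{Definition of margins}\label{sec_def_margin}

The symmetric elements of $\R[\xi^{\pm1},\eta^{\pm1}]$ have a basis given by the Schur functions
\[ \chi_{i,j}=\xi^i\eta^j+\xi^{i-1}\eta^{j+1}+\dots+\xi^j\eta^i\,,\qquad i\geq j\,. \]
We set $\chi_{i,j}=0$ for $i<j$. For symmetric $\Phi$ and $\Psi$, we write $\Phi\leq\Psi$ if $\Psi-\Phi$ has non-negative coefficients in this basis. We denote by $|\Phi|$ the result of replacing the Schur coefficients of $\Phi$ by their absolute values. By the Clebsch--Gordan rule, products of Schur functions are $\geq0$, and so $|\Phi\Psi|\leq|\Phi|\,|\Psi|$.

For $f,g\in\R[q^{\pm1}]$, let $f\otimes g=f(\xi)g(\eta)$. Multiplying by $\xi-\eta$, one finds
\begin{equation}\label{eq_schur}
f\otimes f=\sum_{i\geq j}(f_if_j-f_{i+1}f_{j-1})\,\chi_{i,j}\,.
\end{equation}
In particular, $f\otimes f\geq0$ when $f$ is strictly log-concave.

We also need to bound elements which are not symmetric. For $i\geq j$, set
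\[ N(\xi^i\eta^j)=N(\xi^j\eta^i)=\chi_{i,j}+\chi_{i-1,j+1}\,. \]

\begin{defn}
For $P\in\R[\xi^{\pm1},\eta^{\pm1}]$ and $\Phi$ symmetric, we write $P\ll\Phi$ if there is a finite decomposition $P=\sum_a c_aM_a$, with $c_a$ symmetric and $M_a$ monomials $\xi^i\eta^j$, such that
\[ \sum_a|c_a|\,N(M_a)\leq\Phi\,. \]
\end{defn}

This relation is additive, compatible with real scalars, and invariant under exchanging $\xi$ and $\eta$. Since $N(1)=1$, we have $\Phi\ll\Phi$ for $\Phi\geq0$.

\begin{lemma}\label{lem_ll}
\begin{itemize}
\item[(i)] If $P\ll\Phi$ and $Q\ll\Psi$, then $PQ\ll\Phi\Psi$.
\item[(ii)] If $P$ is symmetric and $P\ll\Phi$, then $|P|\leq\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), it suffices to check that $N(MM')\leq N(M)N(M')$ for monomials $M$ and $M'$. Both sides are homogeneous of the same degree, so we may set $\xi\eta=1$. Write $\chi_d=\chi_{d,0}$, so that $N(\xi^d)=N(\eta^d)=\chi_d+\chi_{d-2}$ for $d\geq0$. There is nothing to prove if $M=1$ or $M'=1$. By symmetry, we may then assume $M=\xi^d$ and $M'\in\{\xi^e,\eta^e\}$ with $d\geq e\geq1$. If $M'=\xi^e$, we use $\chi_d\chi_e\geq\chi_{d+e}+\chi_{d+e-2}$. If $M'=\eta^e$, we add the inequalities $\chi_d\chi_e\geq\chi_{d-e}$ and $\chi_{d-2}\chi_e\geq\chi_{d-e-2}$.

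For (ii), average a decomposition of $P$ over the exchange of $\xi$ and $\eta$. The average of $\xi^i\eta^j$ is $\chi_{i,i}$ if $i=j$, and is $\frac12(\chi_{i,j}-\chi_{i-1,j+1})$ if $i>j$. In both cases, its absolute value is at most $N(\xi^i\eta^j)$.
\end{proof}

\begin{defn}
Let $f$ be strictly log-concave. A \emph{margin} of $f$ is a convex set $\cD=-\cD$ of real Laurent polynomials, supported in the support of $f$, such that $f\in\cD$ and
\[ g\otimes g'\ll f\otimes f\qquad\text{for all } g,g'\in\cD\,. \]
\end{defn}

The statement that $f$ \emph{has a margin} includes the assertion that $f$ is strictly log-concave. By the \emph{hull} of a set $S$, we mean the convex hull of $S\cup-S$. By bilinearity, it is enough to check the displayed condition on a set whose hull is $\cD$. We use freely that $a\cD+b\cD=(a+b)\cD$ for $a,b\geq0$. If $\cD$ is a margin of $f$, then $\bar{\cD}$ is a margin of $\bar f$.

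\subsection{Explicit margins}\label{sec_explicit}

Let $f$ have positive coefficients on an interval and vanish outside it. Let $0\leq\rho<1$ be such that
\begin{equation}\label{eq_rho}
f_{i-1}f_{i+1}\leq\rho f_i^2\qquad\text{for all } i\,.
\end{equation}
For $g$ supported in the same interval, let $\tau_1\geq\tau_2\geq\cdots$ be the ratios $|g_i|/f_i$ in decreasing order, completed by zeros. Define
\[ \|g\|_f=\frac{\tau_1+\tau_2+\rho\,\tau_3+\rho\,\tau_4}{1-\rho}\,. \]
This is a norm, and it is non-decreasing in each $|g_i|$.

\begin{lemma}\label{lem_explicit}
The hull of $f$ and of all $g$ with $\|g\|_f\leq1$ is a margin of $f$.
\end{lemma}

\begin{proof}
We have $f\otimes f\ll f\otimes f$. Let $\|g\|_f\leq1$, and suppose that either $g'=f$ or $\|g'\|_f\leq1$. In both cases $|g'_l|\leq f_l$ for all $l$, so that
\[ g\otimes g'\ll\sum_{a,l}|g_a|\,f_l\,N(\xi^a\eta^l)\,. \]
Write $\lambda_a=|g_a|/f_a$ on the support of $f$, and $\lambda_a=0$ elsewhere. For $i>j$, the coefficient of $\chi_{i,j}$ on the right-hand side is
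\[ (\lambda_i+\lambda_j)f_if_j+(\lambda_{i+1}+\lambda_{j-1})f_{i+1}f_{j-1}\,. \]
For $i=j$, the same formula holds with $\lambda_i$ in place of $\lambda_i+\lambda_j$. By \eqref{eq_rho}, we have $f_{i+1}f_{j-1}\leq\rho f_if_j$. Since the indices of the $\lambda$'s are distinct, the coefficient is at most
\[ (\tau_1+\tau_2+\rho\tau_3+\rho\tau_4)f_if_j\leq(1-\rho)f_if_j\leq f_if_j-f_{i+1}f_{j-1}\,. \]
We conclude by \eqref{eq_schur}.
\end{proof}

\subsection{Products and perturbations}\label{sec_operations}

We denote by $\cD_1\cD_2$ the hull of the products $g_1g_2$ with $g_1\in\cD_1$ and $g_2\in\cD_2$.

\begin{lemma}\label{lem_product}
If $\cD_1$ and $\cD_2$ are margins of $F$ and $G$, then $\cD_1\cD_2$ is a margin of $FG$.
\end{lemma}

\begin{proof}
The coefficients of $FG$ are positive on an interval, and $FG\otimes FG=(F\otimes F)(G\otimes G)$. Since $\chi_{i,i}\chi_{j,j}=\chi_{i+j,i+j}$, the coefficient of $\chi_{l,l}$ in this product is positive for every $l$ in the support of $FG$. Thus $FG$ is strictly log-concave by \eqref{eq_schur}. The remaining condition follows from Lemma \ref{lem_ll}(i).
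\end{proof}

\begin{lemma}\label{lem_perturb}
Let $\cD$ be a margin of $f$, and let $e\in\varepsilon\cD$ with $0<\varepsilon<\sqrt2-1$. Then $f-e$ has a margin $\cD'$ such that
\[ \cD\subset\kappa\,\cD'\,,\qquad\text{where}\quad \kappa=\frac{1+\varepsilon}{1-2\varepsilon-\varepsilon^2}\,. \]
In particular, $\kappa=\frac{15}{7}$ for $\varepsilon=\frac15$, and $\kappa=6$ for $\varepsilon=\frac13$.
\end{lemma}

\begin{proof}
Set $F=f-e$ and $\theta=1-2\varepsilon-\varepsilon^2>0$. The difference $F\otimes F-f\otimes f$ is symmetric and $\ll(2\varepsilon+\varepsilon^2)f\otimes f$. By Lemma \ref{lem_ll}(ii),
\begin{equation}\label{eq_lower}
F\otimes F\geq\theta\, f\otimes f\,.
\end{equation}
Let $d$ be the top exponent of $f$. The coefficient of $\chi_{d,d}$ in $|e\otimes e|\leq\varepsilon^2f\otimes f$ gives $|e_d|\leq\varepsilon f_d$, so $F_d>0$. For $j$ in the support of $f$, the coefficients of $\chi_{d,j}$ and $\chi_{j,j}$ in \eqref{eq_lower} give $F_dF_j>0$ and $F_j^2>F_{j-1}F_{j+1}$. Hence $F$ is strictly log-concave, with the same support as $f$.

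For $g,g'\in\cD$, we have
\[ F\otimes g\ll(1+\varepsilon)f\otimes f\leq\kappa\,F\otimes F\,,\qquad g\otimes g'\ll f\otimes f\leq\kappa^2F\otimes F\,. \]
Therefore, the hull of $F$ and $\kappa^{-1}\cD$ is a margin of $F$.
\end{proof}

\begin{lemma}\label{lem_recursion}
Let $F_{j+1}=GF_j-F_{j-1}-e$ for $j\geq0$. Assume that $G$ has a margin containing the constant $5$, and that $F_0$ has a margin $\cD_0$ containing $e$ and $F_{-1}+e$. Then $F_j$ has a margin containing $\cD_0$ for every $j\geq0$.
\end{lemma}

\begin{proof}
Let $\cD$ be the given margin of $G$. Suppose that $F_j$ has a margin $\cD_j\supset\cD_0$ containing $F_{j-1}+e$. Then $\cD\cD_j$ is a margin of $GF_j$, and $\cD_j\subset\frac15\cD\cD_j$. By Lemma \ref{lem_perturb} with $\varepsilon=\frac15$, the polynomial $F_{j+1}$ has a margin $\cD_{j+1}$ with $\cD_j\subset\frac37\cD_{j+1}$. In particular, $F_j+e\in2\cD_j\subset\cD_{j+1}$, and the induction continues.
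\end{proof}

\section{Log-concavity of mirror Markov numbers}\label{sec_logconcave}

In this section, we prove Theorem \ref{thm_intro_3}, in the more precise form of Theorem \ref{thm_main}. We treat the initial cases in \S\ref{sec_initial}, the multipliers $u_r$ in \S\ref{sec_traces}, and the mirror Markov numbers in \S\ref{sec_special}--\ref{sec_general}. Once a margin of $f$ has been constructed, we denote it by $\cD(f)$, and we set $\cD(\bar f)=\overline{\cD(f)}$ for $f=x_r$.

\subsection{Initial cases}\label{sec_initial}

Let $\cE$ be the hull of
\[ 18\,,\quad 18q\,,\quad 18q^{-1}\,,\quad 4\gamma\,,\quad 2\sigma\,,\quad u+\sigma\,, \]
and let $\|\cE\|_f$ be the largest of the norms of these six polynomials.

\begin{lemma}\label{lem_table}
Each polynomial $f$ in Table \ref{table} satisfies \eqref{eq_rho} with the indicated value of $\rho$, and the norm $\|\cdot\|=\|\cdot\|_f$ satisfies the indicated bounds.
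\end{lemma}

\begin{table}[ht]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
$f$ & coefficients & $\rho$ & bounds\\ \hline
$w$ & $(4,12,15,12,4)_{-2}$ & $0.64$ & $\|1\|\leq\frac15$, $\|u\|\leq\frac43$\\
$A_1$ & $(3,8,12,8,3)_{-2}$ & $0.57$ & $\|1\|\leq\frac15$\\
$A_2$ & $(6,24,50,63,50,24,6)_{-3}$ & $0.63$ & $\|\cE\|\leq1$\\
$A_3$ & $(12,66,180,314,375,314,180,66,12)_{-4}$ & $0.71$ & $\|\cE\|\leq\frac15$, $\|A_1+\alpha\|\leq1$\\
$A_4$ & $(24,168,576,1275,2000,2316,2000,1275,576,168,24)_{-5}$ & $0.75$ & $\|\cE\|\leq\frac15$, $\|A_2+\alpha\|\leq1$\\ \hline
$B_2$ & $(2,2,1)_{-1}$ & $0.50$ & $\|q^{-1}\|\leq1$\\
$B_3$ & $(2,5,4,2)_{-2}$ & $0.63$ & $\|B_{-1}\|\leq1$, $\|B_1\|\leq\frac54$\\
$B_4$ & $(4,10,11,7,2)_{-2}$ & $0.58$ & $\|B_0\|\leq\frac14$, $\|B_2\|\leq\frac54$\\
$B_5$ & $(4,16,26,25,14,4)_{-3}$ & $0.60$ & $\|B_1\|\leq1$, $\|B_3\|\leq5$\\
$B_6$ & $(8,32,58,65,46,20,4)_{-3}$ & $0.64$ & $\|B_2\|\leq1$, $\|B_4\|\leq5$\\ \hline
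$C_1$ & $(3,8,10,6,2)_{-2}$ & $0.56$ & $\|1\|\leq1$\\
$C_2$ & $(6,24,47,55,40,18,4)_{-3}$ & $0.63$ & $\|1\|\leq1$\\
$C_3$ & $(12,66,174,290,328,259,140,48,8)_{-4}$ & $0.70$ & $\|C_1+\beta\|\leq1$\\
$C_4$ & $(24,168,564,1209,1826,2026,1672,1016,436,120,16)_{-5}$ & $0.75$ & $\|C_2+\beta\|\leq1$\\ \hline
$x_{(3,5)}$ & $(6,30,74,111,108,70,28,6)_{-4}$ & $0.67$ & $\|B_3+\gamma B_1\|\leq1$\\ \hline
\end{tabular}
\medskip
\caption{The initial cases. Recall that $B_{-1}=B_0=1$ and $B_1=(1,1)_{-1}$.}
\label{table}
\end{table}

\begin{proof}
The coefficients are obtained from \eqref{eq_one_step}, and from $x_{(3,5)}=A_1B_3-q^{-1}-\gamma B_1$, which is an instance of \eqref{eq_branch}. The sums occurring in the last column are
\begin{align*}
u+\sigma&=(1,4,5,4,1)_{-2}\,, & B_3+\gamma B_1&=(1,4,7,6,3)_{-3}\,,\\
A_1+\alpha&=(2,12,24,30,24,12,2)_{-3}\,, & A_2+\alpha&=(8,33,66,81,66,33,8)_{-3}\,,\\
C_1+\beta&=(2,10,17,19,13,4)_{-3}\,, & C_2+\beta&=(8,31,56,64,47,20,4)_{-3}\,.
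\end{align*}
Each assertion is then a direct evaluation. For instance,
\[ \|A_1+\alpha\|_{A_3}=\frac{1}{0.29}\left(\frac{30}{375}+\frac{24}{314}+0.71\Big(\frac{24}{314}+\frac{12}{180}\Big)\right)<0.9\,. \]
For $A_2$ and $A_3$, the largest norm on $\cE$ is attained at $18q^{\pm1}$, and is equal to $18/(50\cdot0.37)<1$ and $18/(314\cdot0.29)<\frac15$ respectively.
\end{proof}

For the polynomials in Table \ref{table}, we take $\cD(f)$ to be the margin given by Lemma \ref{lem_explicit}. Thus $\|g\|_f\leq c$ implies $g\in c\,\cD(f)$.

\subsection{Margins of the traces}\label{sec_traces}

\begin{lemma}\label{lem_traces}
The polynomials $u_r$, for $r\in V$ with $|r|\geq2$, have margins such that:
\begin{itemize}
\item[(i)] $5\in\cD(u_r)$, and $\cE\subset\cD(u_r)$ if $|r|\geq3$;
\item[(ii)] $5\cE\subset\cD(A_n)$ for $n\geq3$;
\item[(iii)] $2u_{r'},2u_{r''}\in\cD(u_r)$ if $r=(m,n)$ with $m\geq2$.
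\end{itemize}
\end{lemma}

\begin{proof}
For $A_1,\dots,A_4$, this is contained in Lemma \ref{lem_table}. By monotonicity of the norms, $\alpha$ belongs to $\cD(A_3)$ and $\cD(A_4)$. We may therefore apply Lemma \ref{lem_recursion} to the first recursion in \eqref{eq_two_step}, with $G=w$, starting from $A_3$ and from $A_4$. This proves (ii), and hence (i) for all $r=(1,n)$.

For $r=(m,n)$ with $m\geq2$, we use induction on $|r|$. We have $|r'|\geq2$ and $|r''|\geq3$, and we claim that
\[ u_{r^-}+\sigma\in\cD(u_{r''})\,. \]
If $r''$ has first coordinate $1$, then $r^-=(0,1)$, and the claim holds because $u+\sigma\in\cE$. Otherwise, (iii) applies to $r''$. Since $r^-$ is a parent of $r''$, both $2u_{r^-}$ and $2\sigma$ belong to $\cD(u_{r''})$, and the claim follows by convexity.

By Lemma \ref{lem_product}, $\cP=\cD(u_{r'})\cD(u_{r''})$ is a margin of $u_{r'}u_{r''}$. Both factors contain $5$, so both are contained in $\frac15\cP$. By \eqref{eq_trace} and Lemma \ref{lem_perturb}, $u_r$ has a margin such that both $\cD(u_{r'})$ and $\cD(u_{r''})$ are contained in $\frac37\cD(u_r)$. This gives (i) and (iii) for $r$.
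\end{proof}

\subsection{Mirror Markov numbers in the special families}\label{sec_special}

\begin{lemma}\label{lem_B}
For every $n\geq3$, the polynomial $B_n$ has a margin with
\[ B_{n-4}\in\cD(B_n)\,,\qquad B_{n-2}\in5\,\cD(B_n)\,. \]
\end{lemma}

\begin{proof}
For $3\leq n\leq6$, see Lemma \ref{lem_table}. Assume the statement for $n$, and let $\cP=\cD(w)\cD(B_n)$. Since $1\in\frac15\cD(w)$ and $u\in\frac43\cD(w)$, we have
\[ B_{n-4},\,B_n\in\tfrac15\cP\,,\qquad B_{n+2}=uB_n-B_{n-2}\in\big(\tfrac43+1\big)\cP=\tfrac73\cP\,. \]
By Lemma \ref{lem_perturb}, $B_{n+4}=wB_n-B_{n-4}$ has a margin with $\cP\subset\frac{15}7\cD(B_{n+4})$. This gives the statement for $n+4$.
\end{proof}

\begin{lemma}\label{lem_small}
Let $r=(m,n)\in V$ with $m\geq2$ and $r^-\in\{(0,1),(1,1)\}$. Then $x_r$ has a margin containing $p_r$.
\end{lemma}

\begin{proof}
If $r^-=(0,1)$, then $x_r=C_j$ for some $j\geq1$, and $p_r=1$. By Lemma \ref{lem_table} and monotonicity of the norms, the margins of $C_1,\dots,C_4$ contain $1$, and those of $C_3$ and $C_4$ also contain $\beta$. We conclude by applying Lemma \ref{lem_recursion} to the third recursion in \eqref{eq_two_step}, starting from $C_3$ and from $C_4$.

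If $r^-=(1,1)$, then $x_r=z_j$ for some $j\geq1$ on the branch $((1,1),(0,1))$, and $p_r=f=B_1$. On this branch, $z_0=B_3$ and $z_1=x_{(3,5)}$. The margin of $z_1$ contains $z_0+\gamma f$, and by monotonicity it contains $\gamma f$ and $f$. We conclude by applying Lemma \ref{lem_recursion} to \eqref{eq_branch}, with $G=A_1$, starting from $z_1$.
\end{proof}

\subsection{General branches}\label{sec_general}

\begin{lemma}\label{lem_general}
Let $(t,s)$ be a branch with $|t|\geq3$, and let $f$, $h$, $z_j$ be as in \eqref{eq_fh} and \eqref{eq_branch}. If the first coordinate of $t$ is at least $2$, assume that $x_t$ has a margin containing $p_t$. Then $z_j$ has a margin containing $f$ for every $j\geq1$, and also for $j=0$ if $s\neq(0,1)$.
\end{lemma}

\begin{proof}
We construct margins of $z_0$, of $z_1$, and then of the remaining terms.

\smallskip
\noindent\emph{Step 1: the term $z_0$, when $s\neq(0,1)$.}
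Let $\cP=\cD(u_s)\cD(f)$. By Lemma \ref{lem_traces}(i), we have $\cD(f)\subset\frac15\cP$. We check that $h\in\frac15\cP$.

Suppose first that the first coordinate of $t$ is at least $2$. If $s=t'$, then $h=p_t\in\cD(f)$. If $s=t''$, then $|s|\geq3$, so that $18q\in\cD(u_s)$ and $h=q\bar p_t\in\frac1{18}\cP$.

Suppose next that $t=(1,n)$ with $n\geq2$. Then $s=t''=(1,n-1)$, $f=\bar B_n$ and $h=q\bar B_{n-2}$. For $n=2$, Lemma \ref{lem_table} gives $h=q\in\cD(f)$. For $n=3$, it gives $h\in\frac1{18}\cdot\frac54\,\cP$. For $n\geq4$, Lemmas \ref{lem_traces}(ii) and \ref{lem_B} give $h\in\frac1{90}\cdot5\,\cP$.

By Lemma \ref{lem_perturb}, $z_0=u_sf-h$ therefore has a margin with
\begin{equation}\label{eq_z0}
f,\,h\in\tfrac37\,\cD(z_0)\,.
\end{equation}

\smallskip
\noindent\emph{Step 2: the term $z_1$.}
If $s=(0,1)$, then $t=(1,n)$ with $n\geq2$, and $(z_0,f,h)=(B_{n+2},B_n,B_{n-2})$. So $z_0$ has a margin in all cases. Let $\cP_0=\cD(u_t)\cD(z_0)$. We claim that
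\begin{equation}\label{eq_claim}
q^{-1}h+\gamma f\in\tfrac13\cP_0\,,\qquad z_0,\,f\in\tfrac1{12}\cP_0\,.
\end{equation}
Suppose that $h\in a\,\cD(z_0)$, $f\in b\,\cD(z_0)$ and $c\,\cE\subset\cD(u_t)$. By the definition of $\cE$, the claim holds as soon as
\[ \frac{a}{18}+\frac b4\leq\frac c3\qquad\text{and}\qquad\frac{\max(1,b)}{18}\leq\frac c{12}\,. \]
If $s\neq(0,1)$, we take $(a,b,c)=(\frac37,\frac37,1)$, by \eqref{eq_z0} and Lemma \ref{lem_traces}(i). If $s=(0,1)$ and $n=2$, we take $(\frac14,\frac54,1)$, by Lemma \ref{lem_table}. If $s=(0,1)$ and $n\geq3$, we take $(1,5,5)$, by Lemmas \ref{lem_B} and \ref{lem_traces}(ii). Both inequalities hold in each case, which proves \eqref{eq_claim}.

By Lemma \ref{lem_perturb} with $\varepsilon=\frac13$, the polynomial $z_1=u_tz_0-q^{-1}h-\gamma f$ has a margin with $z_0,f\in\frac12\cD(z_1)$.

\smallskip
\noindent\emph{Step 3: the remaining terms.}
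Suppose that $j\geq1$ and that $z_j$ has a margin with $z_{j-1},f\in\frac12\cD(z_j)$. Let $\cP_j=\cD(u_t)\cD(z_j)$. Since $\cE\subset\cD(u_t)$, we have
\[ z_{j-1}+\gamma f\in\big(\tfrac1{36}+\tfrac18\big)\cP_j\subset\tfrac13\cP_j\,,\qquad z_j,\,f\in\tfrac1{18}\cP_j\,. \]
By \eqref{eq_branch} and Lemma \ref{lem_perturb}, $z_{j+1}$ has a margin with $z_j,f\in\frac12\cD(z_{j+1})$. The lemma follows by induction on $j$.
\end{proof}

We can now assemble these lemmas into the following result, which contains Theorem \ref{thm_intro_3}.

\begin{thm}\label{thm_main}
For every $r=(m,n)\in V$, the mirror Markov number $x_r$ is strictly log-concave. If $m\geq2$, it has a margin containing $p_r$.
\end{thm}

\begin{proof}
The polynomials $x_{(0,1)}=1$ and $x_{(1,1)}=1+q^{-1}$ are strictly log-concave. So are the polynomials $x_{(1,n)}=B_n$ with $n\geq2$, by Lemmas \ref{lem_table} and \ref{lem_B}.

For $m\geq2$, we use induction on $|r|$. If $|r^-|\leq2$, we apply Lemma \ref{lem_small}. Otherwise, $r=r_j$ lies on a branch $(t,s)$ with $3\leq|t|<|r|$, and $(x_r,p_r)=(z_j,f)$. The assumption of Lemma \ref{lem_general} holds by induction. We cannot have both $j=0$ and $s=(0,1)$, since $r$ would then have first coordinate $1$. Hence Lemma \ref{lem_general} applies to $z_j$, and the theorem follows.
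\end{proof}

\end{document}
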